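\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cf}{cf}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\pfis}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\fdiag}[1]{\langle #1\rangle}
\newcommand{\pgq}{\geqslant}
\newcommand{\ppq}{\leqslant}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
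\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{propdef}[equation]{Proposition-definition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\title{Invariants of Witt classes with a Pfister factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Garrel classified the Witt invariants and the mod 2 cohomological invariants
of $I^n$. He asked whether this classification extends to the functor $I^{n,r}$
of products of an $r$-fold Pfister form with an element of $I^{n-r}$, and
settled the case $r=1$. We classify all invariants of $I^{n,r}$ for $r\ppq 3$
and every $n$. For arbitrary $r$ we construct all the expected generators,
except that those of index $2,4,8,\dots$ must be multiplied once by $\{-1\}$.
The proofs rest on two theorems about the common multiples of two Pfister forms:
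a common slot theorem in any fold, and generation by Pfister forms, up to
odd-degree extensions, when one of the two has fold at most 3.
\end{abstract}

\section*{Introduction}

\subsection*{Invariants}

Let $k$ be a field of characteristic not 2. Following Serre (\cite{GMS}), if $F$
and $A$ are functors on the field extensions of $k$, an invariant of $F$ with
values in $A$ is a natural transformation $F\to A$. We take for $A$ either the
Witt ring $W$ or the cohomology ring $H=H^*(-,\mu_2)$. We write $f_n:I^n\to A$
for the inclusion in the first case and for $e_n$ in the second, and we put
$\{a\}=f_1(\pfis{a})$.

The central theorem of the first chapter of Garrel's thesis (\cite[\S1.2.4]{G1},
published in \cite{G2}) says that each invariant of $I^m$ is a unique, possibly
infinite, combination $\sum_{d\pgq 0} a_dg_m^d$ with $a_d\in A(k)$. Here $g_m^d$
is an explicit invariant of degree $md$ built from exterior powers. There are
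parallel classifications for Milnor K-theory by Vial (\cite{Via}) and for
Milnor--Witt K-theory by Wittich (\cite{Wit}).

\subsection*{Semi-factorized forms}

Some invariants only exist on forms which have a Pfister factor. The basic example
is Rost's invariant $a_5$ of 12-dimensional forms in $I^3$ (\cite{Ros},
\cite[20.8]{Gar}): one writes the form as $\pfis{c}q$ with $q\in I^2$, and takes
the cup product of $(c)$ with a degree 4 invariant of $q$. To account for such
constructions, Garrel considers for $0\ppq r<n$ the functor
\[ I^{n,r}(K)=\{\phi q \mid \phi\in\Pf_r(K),\ q\in I^{n-r}(K)\}, \]
where $\Pf_r(K)$ is the set of $r$-fold Pfister forms. In particular $I^{n,0}=I^n$.
He shows (\cite[\S1.2.11]{G1}) that an invariant $\alpha$ of $I^{n,r}$ with
$\alpha(0)=0$ is given by
\[ \alpha(\phi q)=f_r(\phi)\,\beta(q) \]
for a unique invariant $\beta=\Delta^{n,r}(\alpha)$ of $I^{n-r}$ with $\beta(0)=0$,
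and he asks whether every such $\beta$ occurs. The difficulty is that the product
$\phi q$ does not determine $\phi$.

The answer is positive for $r=1$, by an argument based on Hoffmann's common slot
theorem (\cite[Appendix B]{Gar}). For $r\pgq 2$ the question is left open in
\cite{G1} and \cite{G2}. Restriction from $I^n$ only provides the generator of
index $d$ up to a factor $\{-1\}^{r(d-1)}$, which is zero for $d\pgq2$ if $-1$ is
a square in $k$. The other results we know of deal with the case where $\phi q$
is itself a Pfister form (\cite[prop 3.12]{GP}, \cite[\S3]{CL}).

\subsection*{Content of the article}

Our main result is theorem \ref{thm_main}. For $r\ppq 3$ and all $n>r$, the formulas
\[ g_{n,r}^d(\phi q)=f_r(\phi)\,g_{n-r}^d(q)\qquad (d\pgq 1) \]
define invariants of $I^{n,r}$, and every invariant is uniquely of the form
$a_0+\sum_{d\pgq 1}a_dg_{n,r}^d$. Thus the classification holds for the multiples
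of the norm forms of all composition algebras.

For arbitrary $r$, theorem \ref{thm_all} shows that $g_{n,r}^d$ is well defined
whenever $d\notin\{2,4,8,\dots\}$, and that $\{-1\}g_{n,r}^d$ is well defined for
all $d$. In particular, the Witt invariants compatible with similitudes are
classified for all $r$. We have not been able to decide whether the factor $\{-1\}$
can be removed when $r\pgq 4$. Remark \ref{rem_open} reduces this to one identity
for $\lambda^2$. Proposition \ref{prop_albert} proves that identity for multiples
of Albert forms, and so extends $a_5$ to all $r$.

These results follow from two theorems on the ideal $\phi W(K)\cap\psi W(K)$,
where $\phi$ and $\psi$ are Pfister forms. If $\phi$ and $\psi$ have the same fold,
every element of this ideal can be written $\phi y=\psi y$ with the same $y$ on
both sides (theorem \ref{thm_slot}). If $\psi$ has fold at most 3, the ideal is
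generated by Pfister forms over a 2-special closure of $K$ (theorem \ref{thm_gen}).

In both proofs the desired subform appears as a zero of a section of a vector
bundle, and we show that the number of zeros is odd. The parameter spaces are not
complete, but anisotropy forces their boundary points to have even degree. The idea
of discarding such points comes from Rost's degree formulas (see \cite{Mer}), and the
use of parity arguments over 2-special fields is classical (see \cite[ch.~4]{Pfi}).
Section \ref{sec_fam} sets up this method, section \ref{sec_common} proves the two
theorems, and section \ref{sec_inv} applies them to invariants.

\section{Context}

\subsection{Multiples of Pfister forms}

Throughout, $K$ is an extension of $k$, forms are non-degenerate, and
$\pfis{a}=\fdiag{1,-a}$. The same letter denotes a form, its underlying space and
its Witt class. We write $\simeq$ for isometry, and $\sigma\subset V$ if $\sigma$
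is isometric to a subform of $V$. In each Pfister form we fix a vector $1$ of
value $1$. A form $V$ is \emph{divisible} by $\phi$ if $V\simeq\phi\otimes q$ for
some $q$. A \emph{neighbour} of a Pfister form $\psi$ is a form similar to a subform
of $\psi$ of dimension greater than $\frac12\dim\psi$.

We use the following standard facts (\cite[ch.~VII, VIII, X, XI]{Lam}), in which
$\psi$ is an anisotropic Pfister form of fold at least 1.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P_round} The non-zero values of a Pfister form are similarity factors,
  and an isotropic Pfister form is hyperbolic.
\item\label{P_ker} The kernel of $W(K)\to W(K(\psi))$ is $\psi W(K)$. An anisotropic
  form in this ideal is divisible by $\psi$; if it is a Pfister form, the quotient
  can be chosen to be a Pfister form. In particular, a form which is similar to a
  Pfister form and contains a neighbour of $\psi$ lies in $\psi W(K)$.
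\item\label{P_ann} The annihilator of $\psi$ in $W(K)$ is generated by 1-fold
  Pfister forms.
\item\label{P_odd} If $L/K$ is finite of odd degree, anisotropic forms stay
  anisotropic over $L$, and $W(K)\to W(L)$ has a $W(K)$-linear retraction.
  The group $W(K)$ has no odd torsion.
\end{enumerate}
A field is \emph{2-special} if the degrees of its finite extensions are powers of 2.
Such a field is infinite. Every field has a \emph{2-special closure}, that is, a
2-special extension which is a directed union of finite extensions of odd degree
(\cite[\S101]{EKM}).

The next lemma goes back to Wadsworth and Shapiro (\cite{WS}).

\begin{lem}\label{lem_ws}
  Let $V$ be a form divisible by a Pfister form $\phi$.
  \begin{enumerate}[label=(\roman*)]
  \item For each anisotropic $v\in V$ there is an isometric embedding
    $\phi\otimes Kv\to V$ sending $1\otimes v$ to $v$. If a subform of $V$ is
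    divisible by $\phi$, so is its orthogonal complement.
  \item Suppose that $V=(\phi\otimes q)\perp V_1$ with $V_1\neq0$, that
    $\sigma\subset\phi\otimes q$, and that $\sigma\perp\fdiag{c}\subset V$. Then
    $\sigma\perp\fdiag{c}\subset\phi\otimes(q\perp\fdiag{e})\subset V$ for some
    $e\in K^*$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Write $V=\phi\otimes\fdiag{c_1,\dots,c_N}$, so that the value of $v$ is
  $c=\sum c_i\phi(v_i)$. By \ref{P_round} we may replace $c_i$ by $c_i\phi(v_i)$
  whenever $\phi(v_i)\neq 0$. The new diagonal form represents $c$, so
  $V\simeq\phi\otimes(\fdiag{c}\perp q_1)$ for some $q_1$. Witt's extension
  theorem gives the embedding. The second claim of (i) follows by induction and
  cancellation.

  For (ii), write $\phi\otimes q\simeq\sigma\perp\tau$. By cancellation $c=t+e$,
  where $t$ and $e$ are values of $\tau$ and $V_1$, possibly zero. If $e=0$, replace
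  it by any non-zero value of $V_1$. In both cases $\tau\perp\fdiag{e}$
  represents $c$, and $\phi\otimes\fdiag{e}\subset V_1$ by (i).
\end{proof}

\subsection{The invariants $f_m^d$ and $g_m^d$}

We recall what we need from \cite{G1}. The ring $A(K)$ is filtered by
$A^e(K)=I^e(K)$ if $A=W$, and by $A^e(K)=\bigoplus_{i\pgq e}H^i(K,\mu_2)$ if $A=H$,
with $A^e=A$ for $e\ppq 0$. We have $f_i(x)f_j(y)=f_{i+j}(xy)$, and $\{-1\}=2$ if $A=W$.

An element $y\in I(K)$ has a unique lift of dimension $0$ to the $\lambda$-ring
$GW(K)$. We write $\lambda^d(y)$ for the Witt class of the $d$-th exterior power of
this lift. Then
\begin{equation}\label{eq_lambda}
  \lambda^d(y+y')=\sum_{i=0}^d\lambda^i(y)\lambda^{d-i}(y'),\qquad
  \lambda^d(\fdiag{c}y)=\fdiag{c^d}\lambda^d(y).
\end{equation}
By \cite[\S1.1.3]{G1}, there are integers $c_{j,d}$ for $j,d\pgq1$, with
$c_{j,2}=2^{j-1}$, such that
\begin{equation}\label{eq_pfister}
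  \lambda^d(\theta)=c_{j,d}\,\theta\qquad\text{for all }\theta\in\Pf_j(K).
\end{equation}

For $m,d\pgq 1$, Garrel defines an integral combination $\pi_m^d$ of
$\lambda^1,\dots,\lambda^d$ which maps $I^m$ to $I^{md}$. It sends a sum of $m$-fold
Pfister forms to their $d$-th elementary symmetric function; for instance
$\pi_m^1=\lambda^1$ and $\pi_m^2=\lambda^2-2^{m-1}\lambda^1$. For $0<i<d$, we have
on $I^m$
\begin{equation}\label{eq_prod}
  \pi_m^i\,\pi_m^{d-i}=\binom{d}{i}\pi_m^d+2\sum_{0<j<d}b_j\pi_m^j
\end{equation}
for some integers $b_j$ (\cite[\S1.2.5]{G1}). One puts $f_m^d=f_{md}\circ\pi_m^d$.

\begin{thm}[{\cite[\S1.2.4, \S1.2.7]{G1}}]\label{thm_garrel}
  There are invariants $g_m^d\in\Inv(I^m,A^{md})$, with $g_m^0=1$, having the
  following properties.
  \begin{enumerate}[label=(\roman*)]
  \item For $d\pgq 1$, $g_m^d-f_m^d$ is an $A(k)$-combination of the $\{-1\}f_m^j$
    with $0<j<d$. For a given $q$, only finitely many $g_m^d(q)$ are non-zero.
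  \item Each $\beta\in\Inv(I^m,A)$ is uniquely of the form $\sum_{d\pgq0}a_dg_m^d$
    with $a_d\in A(k)$. It has values in $A^e$ if and only if $a_d\in A^{e-md}(k)$
    for all $d$.
  \item If $A=W$, then $\beta$ is compatible with similitudes, meaning that
    $\beta(\fdiag{c}q)=\fdiag{c}\beta(q)$ always holds, if and only if $a_d=0$ for all even $d$.
  \end{enumerate}
\end{thm}

\section{Families of anisotropic forms}\label{sec_fam}

In this section $K$ is 2-special, so a closed point of a $K$-variety is either
rational or of even degree. Our aim is to apply lemma \ref{lem_ws} in families while
keeping track of degrees modulo 2.

\begin{defi}
  A \emph{base} is an integral $K$-rational variety $T$, possibly singular, which
  is open in a projective variety $\overline{T}$ with $T(K)=\overline{T}(K)$.
  A \emph{definite bundle} on $T$ is a vector bundle with a non-degenerate quadratic
  form whose fibre at each rational point is anisotropic.
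\end{defi}

The rational points of a base are dense, so the generic fibre of a definite bundle is
anisotropic. Since the closed points of $\overline{T}\setminus T$ have even degree,
the localization sequence shows that the degree modulo 2 is well defined on $\CH_0(T)$.
If $\xi$ is a polynomial in Chern classes of bundles on $T$, we put
\[ \int_T\xi=\deg(\xi\cap[T])\in\F_2. \]
All Chern classes are taken modulo 2.

A \emph{modification} of $T$ is a composite of projective birational morphisms of
integral varieties and of inclusions of open subsets containing all the rational points.
Its source is again a base, and by the projection formula it preserves the integrals.
We keep the same letters for a base and its modifications, and for a bundle and its
pull-backs.

\begin{lem}\label{lem_ext}
  Let $\cV$ be a definite bundle on a base $T$. Each of the following holds after
  a modification.
  \begin{enumerate}[label=(\roman*)]
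  \item A given morphism from a line bundle to $\cV$, vanishing at no rational
    point, is an isomorphism onto a non-degenerate subbundle.
  \item A given line in the generic fibre extends to a non-degenerate line subbundle.
  \item Let $L\subset\cV$ be a non-degenerate line subbundle, and suppose that the
    generic fibre of $\cV$ is divisible by a Pfister form $\phi$ defined over $K$.
    Then $\cV=(\phi\otimes L)\perp\cV_1$, where $1\otimes L$ is identified with $L$,
    and $\cV_1$ is definite with generic fibre divisible by $\phi$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For (i), remove the closed subset where the induced form on the line bundle vanishes.
  It has no rational point. For (ii), take the closure of the given point in the
  projective bundle $\PP(\cV)$ of lines, and apply (i) to the tautological line.

  For (iii), lemma \ref{lem_ws} gives a suitable embedding $h_0$ over $K(T)$. Replace
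  $T$ by the closure of $[h_0:1]$ in $\PP(\Hom(\phi\otimes L,\cV)\oplus\cO)$. At each
  point $[h:t]$ of this closure, $h$ multiplies the quadratic forms by $t^2$.
  At a rational point with $t=0$ the image of $h$ would be totally isotropic, forcing
  $h=0$, which is impossible. So we may restrict to the open subset $t\neq0$. There
  $h/t$ is an isometric embedding extending $h_0$.
\end{proof}

For a definite bundle $\cV$ of rank $\rho\pgq1$, let $\PP^\circ(\cV)\subset\PP(\cV)$ be
the open subset of anisotropic lines. It contains all the rational points, so it is a
base, and its tautological line $L$ is non-degenerate. Put $x=c_1(L)$. If $\xi$ comes
from $T$, then by \cite[prop 3.1]{Ful}
\begin{equation}\label{eq_proj}
  \int_{\PP^\circ(\cV)}x^{\rho-1}\xi=\int_T\xi.
\end{equation}
Suppose moreover that $\cV$ is a subbundle of a trivial bundle $V$ of rank $\nu$. The
class of $\PP(\cV)$ in $T\times\PP(V)$ is $\ctop(L^\vee\otimes V/\cV)$
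(\cite[ex 3.2.17]{Ful}). So for a polynomial $g(x)$ with coefficients coming from $T$,
\begin{equation}\label{eq_sub}
  \int_{\PP^\circ(\cV)}g(x)=\int_T\Big(\text{coefficient of $x^{\nu-1}$ in }
  g(x)\,\ctop(L^\vee\otimes V/\cV)\Big).
\end{equation}

\begin{lem}\label{lem_zero}
  Let $\cB$ be a vector bundle on a base $T$, with $\int_T\xi\,\ctop(\cB)=1$
  for some $\xi$. Then every section of $\cB$ vanishes at a rational point.
\end{lem}

\begin{proof}
  By \cite[\S14.1]{Ful}, the class $\xi\,\ctop(\cB)\cap[T]$ is represented by a cycle on
  the zero scheme of the section. This scheme therefore has a point of odd degree.
\end{proof}

\section{Common multiples of two Pfister forms}\label{sec_common}

In this section $\phi$ and $\psi$ are Pfister forms over $K$ of fold at least 1, and
$s=\dim\phi$.

\subsection{The common slot theorem}

\begin{thm}\label{thm_slot}
  Suppose that $\phi$ and $\psi$ have the same fold.
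  \begin{enumerate}[label=(\roman*)]
  \item If $K$ is 2-special and $V$ is an anisotropic form divisible by $\phi$ and
    by $\psi$, there is a form $U$ such that $V\simeq\phi\otimes U\simeq\psi\otimes U$.
  \item For any $K$ and any $z\in\phi W(K)\cap\psi W(K)$, there is $y\in W(K)$
    such that $z=\phi y=\psi y$.
  \end{enumerate}
\end{thm}

For 1-fold Pfister forms, (ii) is due to Hoffmann (\cite[Appendix B]{Gar}). When
$V$ is a Pfister form, (i) holds over any field by \cite[prop 3.12]{GP}.

We first isolate a computation. Fix $N\pgq1$, and put $\nu=sN$ and
$P(x)=\prod_{1\ppq i<j\ppq N}(x_j-x_i)$. For a polynomial $g$ over $\F_2$ in the
variables $x_j$, or in the variables $x_j$ and $x'_j$, let $\cf(g)$ be the coefficient of
the monomial in which every variable has exponent $\nu-1$. Finally, put
\[ \delta=\prod_{j=1}^N h_{\nu-j}(x_j,x'_1,\dots,x'_j), \]
where $h_a$ is the complete symmetric polynomial of degree $a$.

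\begin{lem}\label{lem_dyson}
  If $\xi=\prod_jx_j^{s+j-2}$, then $\cf\big(\xi\,\delta\,P(x)^sP(x')^s\big)=1$.
\end{lem}

\begin{proof}
  Let $X$ be the variety of flags $F_1\subset\dots\subset F_N$ in a vector space
  $V$ of dimension $\nu$, with $\dim F_j=j$, and put $x_j=c_1(F_j/F_{j-1})$. It is the tower
  of the projective bundles $\PP(V/F_{j-1})$, and $V/F_{j-1}$ has Segre class
  $\prod_{i<j}(1+x_i)$. Hence the degree of $g(x)$ on $X$ is $\cf(gP)$ modulo 2.
  The diagonal of $X\times X$ is cut out in $N$ steps, the $j$-th being the vanishing
  of $F_j/F_{j-1}\to V/F'_j$, so its class is $\delta$. Therefore
  \[ \cf\big(g(x,x')\,\delta\,P(x)P(x')\big)=\cf\big(g(x,x)P(x)\big) \]
  for every $g$. The number we want is thus $\cf(\xi P^{2s-1})$. This is the parity of
  the coefficient $c$ of $\prod_jx_j^{s(N-1)-(j-1)}$ in the integral polynomial $P^{2s-1}$.

  Dyson's identity (see \cite{Goo}) says that the constant term of
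  $\prod_{i\neq j}(1-x_i/x_j)^s$ is $(sN)!/(s!)^N$. Up to sign, this is the
  coefficient of $\prod_jx_j^{s(N-1)}$ in $P^{2s}=P\cdot P^{2s-1}$. Expand the first
  factor as a Vandermonde determinant. Since $P^{2s-1}$ is antisymmetric, each of the
  $N!$ terms contributes $c$, so
  \[ c=\pm\frac{(sN)!}{N!\,(s!)^N}. \]
  Let $b$ be the sum of the binary digits of $N$. As $s$ is a power of 2, the 2-adic
  valuation of $c$ is $(sN-b)-(N-b)-N(s-1)=0$.
\end{proof}

\begin{proof}[Proof of the theorem]
  For (i), let $\dim V=\nu=sN$, and start from $T=\Spec K$ and $\cV_1=V$. Suppose that
  over some base we have
  \[ V=(\phi\otimes L_1)\perp\dots\perp(\phi\otimes L_{j-1})\perp\cV_j. \]
  We pass to $\PP^\circ(\cV_j)$, call $L_j$ the tautological line, and split off
  $\phi\otimes L_j$ by lemma \ref{lem_ext}. After $N$ steps we repeat the construction
  with $\psi$, starting again from the constant bundle $V$ on the base just obtained.
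  We end with a base $T$ and line subbundles $L_j,L'_j$ of $V$ such that
  \[ V\simeq\phi\otimes(L_1\perp\dots\perp L_N)\simeq\psi\otimes(L'_1\perp\dots\perp L'_N). \]
  Put $x_j=c_1(L_j)$ and $x'_j=c_1(L'_j)$. We have
  $\ctop(L_j^\vee\otimes V/\cV_j)=\prod_{i<j}(x_j+x_i)^s$, and similarly for $\psi$.
  Applying (\ref{eq_sub}) at each step gives
  \[ \int_Tg(x,x')=\cf\big(g\,P(x)^sP(x')^s\big). \]

  The inclusions $L_j\subset V$ define a section of
  \[ \cB=\bigoplus_{j=1}^N\Hom\big(L_j,\,V/(L'_1+\dots+L'_j)\big), \]
  and $\ctop(\cB)=\delta$. By lemmas \ref{lem_dyson} and \ref{lem_zero}, this section
  vanishes at a rational point. At that point $L_1+\dots+L_N$ and $L'_1+\dots+L'_N$
  are the same subspace $U$ of $V$, which proves (i).

  For (ii) we may assume $z\neq0$. By \ref{P_ker}, the anisotropic representative of
  $z$ is divisible by $\phi$ and by $\psi$. Applying (i) over a 2-special closure, we find
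  a finite extension $L/K$ of odd degree and $U\in W(L)$ with $z_L=\phi U=\psi U$.
  Take for $y$ the image of $U$ under the retraction of \ref{P_odd}.
\end{proof}

\subsection{Pfister generators}

\begin{thm}\label{thm_gen}
  Suppose that $\psi$ has fold at most 2, or that $\psi$ has fold 3 and $K$ is 2-special.
  Then the ideal $\phi W(K)\cap\psi W(K)$ is generated by Pfister forms.
\end{thm}

The case of fold at most 2 is an elementary dimension reduction, in the spirit of
\cite{ELW}. In fold 3 we first replace a given form by a family of forms of the same
dimension, and then use Chern classes to find a member of the family which can be reduced.

\begin{proof}
  Let $\p$ be the ideal generated by the Pfister forms in $\phi W(K)\cap\psi W(K)$.
  Suppose that the theorem fails, and let $V$ be a form of minimal dimension whose class
  is in the intersection but not in $\p$. Then $V$, $\phi$ and $\psi$ are anisotropic,
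  and $V$ is divisible by $\phi$ and by $\psi$. Write $\dim V=sN$. If $N\ppq2$ then $V$ is
  similar to a Pfister form, so $N\pgq3$. Minimality has the following consequence.
  \begin{itemize}
  \item[$(*)$] Let $V'$ be a form of dimension $sN$ congruent to $V$ modulo $\p$.
    Then $V'$ is anisotropic. Moreover, if $\phi\otimes q\subset V'$ with $\dim q=3$, then
    $\phi\otimes(q\perp\fdiag{\det q})$ contains no neighbour of $\psi$.
  \end{itemize}
  Indeed, this last form is similar to a Pfister form. If it contained a neighbour of
  $\psi$, it would lie in $\p$ by \ref{P_ker}, and subtracting it from $V'$ would give
  the class of a form of dimension $s(N-2)$.

  By repeated use of lemma \ref{lem_ws}, any subform of $V$ of dimension at most 3 embeds
  in some $\phi\otimes q\subset V$ with $\dim q=3$. If $\psi$ has fold at most 2, then $V$
  contains a neighbour of $\psi$ of dimension at most 3, and this contradicts $(*)$.

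  Now let $\psi$ have fold 3. By symmetry we may assume that $\phi$ has fold at least 3,
  so $s\pgq8$. Write $\psi=\psi_0\perp\psi_1$, where $\psi_0$ is a 2-fold Pfister form
  containing the vector $1$. Choose $q$ of dimension 3 such that
  \[ V=(\phi\otimes q)\perp V_1 \]
  and $\phi\otimes q$ contains a neighbour of $\psi_0$. By $(*)$ we have $V_1\neq0$, so
  $N\pgq4$. After scaling $V$ we may assume that $\det q=1$. Then
  $\theta_0=\phi\otimes(\fdiag{1}\perp q)$ is a Pfister form. It is anisotropic because
  its neighbour $\phi\otimes q$ is, and it is divisible by $\psi_0$ by \ref{P_ker}.
  We view both $V$ and $\theta_0$ as subspaces of $\theta_0\perp V_1$.

  \medskip\noindent\emph{Step 1: a family of Pfister forms in $\p$.}
  Let $T=\PP^\circ(\phi\otimes q)$, with tautological line $J$, and put $t=c_1(J)$.
  Then $\int_Tt^{3s-1}=1$. By lemma \ref{lem_ext}, after a modification there are
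  isometric embeddings
  \[ \iota:\psi\otimes J\to V,\qquad \kappa:\psi_0\otimes J\to\theta_0, \]
  both restricting to the inclusion on $1\otimes J$. The bundle $\iota(\psi_1\otimes J)$
  has rank 4 and is orthogonal to $J$. So orthogonality to the image of $\kappa$ imposes
  only three linear conditions on it. After a further modification, it therefore contains a
  non-degenerate line subbundle $M$ orthogonal to the image of $\kappa$. The subbundle
  \begin{equation}\label{eq_neighbour}
    \kappa(\psi_0\otimes J)\perp M\ \subset\ \theta_0\perp V_1
  \end{equation}
  is isometric to a subbundle of rank 5 of $\psi\otimes J$, so its fibres are neighbours
  of $\psi$. Since $M\otimes J^\vee$ is a line subbundle of the trivial bundle $\psi_1$,
  we have $(c_1(M)+t)^4=0$, and hence $c_1(M)^s=t^s$.

  The orthogonal projection $M\to V_1$ vanishes at no rational point. Otherwise the
  neighbour (\ref{eq_neighbour}) would lie in $\theta_0$, contrary to $(*)$. So we may
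  assume that its image is a non-degenerate line subbundle $E\subset V_1$, isomorphic to $M$
  as a line bundle, and that $V_1=(\phi\otimes E)\perp\cV_2$. In particular
  \begin{equation}\label{eq_chern}
    c_1(E)^s=t^s.
  \end{equation}
  The fibres of $\theta=\theta_0\otimes(\fdiag{1}\perp E)$ are Pfister forms divisible by
  $\phi$. They contain $\theta_0\perp E$, hence the neighbour (\ref{eq_neighbour}). So
  $\theta$ lies in the ideals generated by $\phi$ and by $\psi$, both at the generic point
  and at each rational point.

  Cancelling the summand $\phi\otimes(q\perp E)$ common to $V$ and $\theta$, we see that
  \[ \cV=\cV_2\perp\Big(\fdiag{-1}\otimes\phi\otimes\big(\fdiag{1}\perp(q\otimes E)\big)\Big) \]
  is a bundle of rank $sN$ whose fibres have Witt class $V-\theta$. By $(*)$ it is
  definite. Its generic fibre is thus anisotropic, and so divisible by $\phi$ and by $\psi$.
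  In the Grothendieck group of vector bundles,
  \begin{equation}\label{eq_k0}
    [\cV]=s(N-2)+2s[E].
  \end{equation}

  \medskip\noindent\emph{Step 2: a special fibre.}
  We claim that for the fibre $V'$ of $\cV$ at some rational point, there is a subform
  $\phi\otimes q_2\subset V'$ with $\dim q_2=2$ which contains a neighbour of $\psi_0$.

  Pass to $T'=\PP^\circ(\cV)$, with tautological line $L$, and put $x=c_1(L)$.
  By (\ref{eq_proj}),
  \begin{equation}\label{eq_top}
    \int_{T'}x^{sN-1}\,t^{3s-1}=1.
  \end{equation}
  By lemma \ref{lem_ext} we may write $\cV=(\phi\otimes L)\perp\cW_1$, and also embed
  $\psi\otimes L$ in $\cV$. Choose an orthogonal family $1,e_1,e_2$ of non-zero vectors in
  $\psi_0$. The vectors $e_1,e_2$ give morphisms $\sigma_1,\sigma_2:L\to\cV$, and the
  fibres of $L\perp\sigma_1(L)\perp\sigma_2(L)$ are neighbours of $\psi_0$.

  If the projection of $\sigma_1$ to $\cW_1$ vanishes at a rational point, then
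  $L\perp\sigma_1(L)\subset\phi\otimes L$ at that point, and the claim follows from lemma
  \ref{lem_ws}(ii). Otherwise we may assume that the image of this projection is a
  non-degenerate subbundle $L_1$, isomorphic to $L$ as a line bundle, and that
  $\cW_1=(\phi\otimes L_1)\perp\cW_2$. It is then enough to find a rational point where
  the projection of $\sigma_2$ to $\cW_2$ vanishes, since there we can take $q_2=L\perp L_1$.

  This projection is a section of $\cB=L^\vee\otimes\cW_2$, which has rank $s(N-2)$.
  Since $[\cW_2]=[\cV]-2s[L]$, formulas (\ref{eq_k0}) and (\ref{eq_chern}) give
  \[ c(\cB)=(1+x)^{s(N-2)}\big(1+x+c_1(E)\big)^{2s}=(1+x^s)^N+t^{2s}(1+x^s)^{N-2}. \]
  Consequently
  \[ \ctop(\cB)=\binom{N}{2}x^{s(N-2)}+\binom{N-2}{2}\,t^{2s}x^{s(N-4)}. \]
  The two binomial coefficients differ by $2N-3$, so exactly one of them is odd. Thus
  $\ctop(\cB)$ is a monomial dividing $x^{sN-1}t^{3s-1}$. The claim follows from
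  (\ref{eq_top}) and lemma \ref{lem_zero}.

  \medskip\noindent\emph{Step 3: conclusion.}
  The anisotropic form $\phi\otimes q_2$ is similar to a Pfister form, so it is divisible
  by $\psi_0$ by \ref{P_ker}. Let $c$ be one of its non-zero values, and let $b$ be a
  non-zero value of $\psi_1$. By lemma \ref{lem_ws}(i),
  \[ \fdiag{c}\psi_0\subset\phi\otimes q_2\qquad\text{and}\qquad
     \fdiag{c}(\psi_0\perp\fdiag{b})\subset\fdiag{c}\psi\subset V'. \]
  By lemma \ref{lem_ws}(ii), the neighbour $\fdiag{c}(\psi_0\perp\fdiag{b})$ of $\psi$
  embeds in some $\phi\otimes(q_2\perp\fdiag{e})\subset V'$. This contradicts $(*)$.
\end{proof}

\section{Invariants of $I^{n,r}$}\label{sec_inv}

\subsection{The defect}

Fix $r\pgq1$ and $\phi,\psi\in\Pf_r(K)$. We want to compare $\phi\lambda^d(q)$ and
$\psi\lambda^d(q')$ when $\phi q=\psi q'$. The case $\phi=\psi$ is handled as in
\cite[\S1.2.11]{G1}.

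\begin{lem}\label{lem_fixed}
  Let $q,q_1\in I(K)$ and $d\pgq1$. If $\phi q=\phi q_1$, then
  $\phi\lambda^d(q)=\phi\lambda^d(q_1)$. If $\phi q\in\psi W(K)$, then
  $\phi\lambda^d(q)\in\psi W(K)$.
\end{lem}

\begin{proof}
  We may assume that $\phi$ is anisotropic. By \ref{P_ann}, $q-q_1$ is a sum of terms
  $\fdiag{c}\pfis{a}$ with $\phi\pfis{a}=0$. By (\ref{eq_lambda}) and (\ref{eq_pfister}),
  $\phi$ annihilates $\lambda^i(\fdiag{c}\pfis{a})$ for all $i\pgq1$. The first claim
  follows from the addition formula. If $\psi$ is hyperbolic, the second claim is the case
  $q_1=0$. Otherwise, apply that case over $K(\psi)$ and use \ref{P_ker}.
\end{proof}

\begin{propdef}\label{prop_defect}
  Let $z=\phi q=\psi q'$ with $q,q'\in I(K)$, and let $d\pgq1$. The \emph{defect}
  \[ D^d(z)=\phi\lambda^d(q)-\psi\lambda^d(q') \]
  does not depend on the choice of $q$ and $q'$. Moreover, there is $y\in I(K)$ with
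  $z=\phi y=\psi y$, so that $D^d(z)=(\phi-\psi)\lambda^d(y)$.
\end{propdef}

\begin{proof}
  The first claim is lemma \ref{lem_fixed}. If $z=0$, take $y=0$. Otherwise take $y$
  as in theorem \ref{thm_slot}. Then $q-y$ annihilates the anisotropic form $\phi$, so
  $y\in I(K)$ by \ref{P_ann}.
\end{proof}

The next proof extends an argument used by Chapman and Levin for products of
Pfister forms (\cite[thm 3.4]{CL}).

\begin{lem}\label{lem_prod}
  If $y,y'\in I(K)$ annihilate $\phi-\psi$, then
  $(\phi-\psi)\lambda^i(y)\lambda^j(y')=0$ for all $i,j\pgq1$.
\end{lem}

\begin{proof}
  By lemma \ref{lem_fixed}, $\phi\lambda^i(y)\in\psi W(K)$. Theorem \ref{thm_slot} then
  gives $a\in W(K)$ with $\phi\lambda^i(y)=\phi a=\psi a$. Put $w=(\phi-\psi)\lambda^j(y')$.
  By lemma \ref{lem_fixed} with $\phi$ and $\psi$ exchanged, $w\in\phi W(K)$. Hence
  $\lambda^i(y)w=aw=0$.
\end{proof}

\begin{prop}\label{prop_add}
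  The map $D^d$ is additive on $\phi I(K)\cap\psi I(K)$, and $2D^d=0$. If $d$ is odd,
  then $D^d=0$.
\end{prop}

\begin{proof}
  We compute $D^d(z)$ as $(\phi-\psi)\lambda^d(y)$. Additivity follows from
  (\ref{eq_lambda}), because lemma \ref{lem_prod} kills the mixed terms. If $d$ is even,
  then $-D^d(z)=D^d(\fdiag{-1}z)=D^d(z)$ by (\ref{eq_lambda}).

  The $i$-th Adams operation sends $\fdiag{a}$ to $\fdiag{a^i}$. On elements of dimension
  $0$ it is therefore the identity for odd $i$ and zero for even $i$. By Newton's formula,
  $d\lambda^d(y)$ is then a multiple of $y$, so $dD^d=0$. For odd $d$ this gives $D^d=0$
  by \ref{P_odd}.
\end{proof}

\begin{prop}\label{prop_vanish}
  If $r\ppq3$, then $D^d=0$ for all $d\pgq1$.
\end{prop}

\begin{proof}
  By \ref{P_odd} we may assume that $K$ is 2-special. We may also assume that $\phi$ and
  $\psi$ are anisotropic and not isometric, as the claim is clear otherwise. By theorem
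  \ref{thm_gen} and additivity, it is enough to treat $z=\fdiag{c}\theta$, where $\theta$ is
  an anisotropic Pfister form in $\phi W(K)\cap\psi W(K)$. By \ref{P_ker},
  $\theta=\phi\rho=\psi\rho'$ with $\rho,\rho'\in\Pf_j(K)$ for some $j$, and $j\pgq1$
  since $\phi\neq\psi$. By (\ref{eq_lambda}) and (\ref{eq_pfister}),
  \[ D^d(z)=c_{j,d}\fdiag{c^d}(\phi\rho-\psi\rho')=0. \qedhere \]
\end{proof}

\subsection{Classification of invariants}

Let $1\ppq r<n$ and $m=n-r$. We say that $\beta\in\Inv(I^m,A)$, with $\beta(0)=0$,
\emph{descends} if
\[ \phi q=\psi q'\quad\Longrightarrow\quad f_r(\phi)\beta(q)=f_r(\psi)\beta(q') \]
for all $K/k$, all $\phi,\psi\in\Pf_r(K)$ and all $q,q'\in I^m(K)$. Recall from
\cite[\S1.2.11]{G1} that $\Delta^{n,r}$ is an injective morphism of filtered
$A(k)$-modules, of degree $-r$. By its definition, its image consists of the invariants
which descend.

\begin{thm}\label{thm_main}
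  Suppose that $r\ppq3$, and let $A=W$ or $A=H$. For each $d\pgq1$, the formula
  \[ g_{n,r}^d(\phi q)=f_r(\phi)\,g_m^d(q) \]
  defines an invariant of $I^{n,r}$ with values in $A^{r+md}$. The map
  \[ A(k)^{\N}\longrightarrow\Inv(I^{n,r},A),\qquad
     (a_d)\longmapsto a_0+\sum_{d\pgq1}a_d\,g_{n,r}^d \]
  is an isomorphism of $A(k)$-modules. The image of $(a_d)$ has values in $A^e$ if and
  only if $a_0\in A^e(k)$ and $a_d\in A^{e-r-md}(k)$ for all $d\pgq1$.
  In particular, $\Delta^{n,r}$ is an isomorphism.
\end{thm}

\begin{proof}
  Let $z=\phi q=\psi q'$ with $q,q'\in I^m(K)$. The difference
  $\phi\pi_m^d(q)-\psi\pi_m^d(q')$ is an integral combination of the $D^i(z)$, so it is
  zero by proposition \ref{prop_vanish}. Applying $f_{r+md}$, we see that $f_m^d$ descends.
  By theorem \ref{thm_garrel}(i), so does every combination $\sum_{d\pgq1}a_dg_m^d$, finite
  or not.

  Conversely, let $\alpha\in\Inv(I^{n,r},A)$ and $a_0=\alpha(0)$. Theorem
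  \ref{thm_garrel}(ii), applied to $\Delta^{n,r}(\alpha-a_0)$, gives the existence and
  uniqueness of the other coefficients. It also gives the statement on filtrations, since
  $\Delta^{n,r}$ has degree $-r$.
\end{proof}

\begin{ex}
  The generators of $\Inv(I^{4,2},H)$ have degrees $0,4,6,8,\dots$, and those of
  $\Inv(I^{5,3},H)$ have degrees $0,5,7,9,\dots$ If $-1$ is a square in $k$, only the first
  two in each list are restrictions of invariants of $I^n$.
\end{ex}

\begin{thm}\label{thm_all}
  Let $r$ be arbitrary, and let $A=W$ or $A=H$. The invariant $\sum_{d\pgq1}a_dg_m^d$
  descends whenever $a_{2^j}\in\{-1\}A(k)$ for all $j\pgq1$. In particular, the cokernel
  of $\Delta^{n,r}$ is a quotient of $\prod_{j\pgq1}A(k)/\{-1\}A(k)$.
\end{thm}

\begin{proof}
  Let $z=\phi q=\psi q'$ with $q,q'\in I^m(K)$, and put
  $w_d=\phi\pi_m^d(q)-\psi\pi_m^d(q')$. Then $w_1=0$, and $2w_d=0$ for all $d$ by
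  proposition \ref{prop_add}.

  Suppose that $d$ is not a power of 2, and choose $0<i<d$ with $\binom{d}{i}$ odd. Let $y$
  be as in \ref{prop_defect}. We may apply $\pi_m^j$ to $y$, since it is a combination of
  $\lambda^1,\dots,\lambda^j$. By lemmas \ref{lem_fixed} and \ref{lem_prod},
  \[ \phi\,\pi_m^i(q)\pi_m^{d-i}(q)-\psi\,\pi_m^i(q')\pi_m^{d-i}(q')
     =(\phi-\psi)\,\pi_m^i(y)\pi_m^{d-i}(y)=0. \]
  By (\ref{eq_prod}), the left-hand side is $\binom{d}{i}w_d+2\sum_jb_jw_j=w_d$.
  So $w_d=0$.

  Applying $f_{r+md}$ to $w_d$ shows that $f_m^d$ descends for $d\notin\{2,4,8,\dots\}$.
  Applying $f_{r+md+1}$ to $2w_d=\pfis{-1}w_d$ shows that $\{-1\}f_m^d$ descends for all $d$.
  We conclude by theorem \ref{thm_garrel}.
\end{proof}

\begin{coro}
  For every $r$, the Witt invariants of $I^{n,r}$ which are compatible with similitudes
  are exactly the combinations $\sum_{d\text{ odd}}a_dg_{n,r}^d$, with unique $a_d\in W(k)$.
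\end{coro}

\begin{proof}
  These combinations are well defined by theorem \ref{thm_all}, and they are compatible with
  similitudes by theorem \ref{thm_garrel}(iii). Conversely, let $\alpha$ be compatible with
  similitudes. Then $\pfis{c}\alpha(0)=0$ for an indeterminate $c$, so $\alpha(0)=0$. By
  uniqueness, $\Delta^{n,r}(\alpha)$ is also compatible with similitudes, and theorem
  \ref{thm_garrel}(iii) applies to it.
\end{proof}

\begin{rem}\label{rem_open}
  For $r\pgq4$, we do not know whether $\Delta^{n,r}$ is surjective. Surjectivity for
  all $n$ and both choices of $A$ is equivalent to the single identity $D^2=0$.

  The identity is necessary, since $\lambda^2$ is a Witt invariant of $I$. Conversely, it
  says that the ideal $\mathfrak{a}$ of elements of $I(K)$ annihilating $\phi-\psi$ is
  stable under $\lambda^2$. By proposition \ref{prop_add}, $\mathfrak{a}$ is stable under
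  $\lambda^d$ for odd $d$. The $\lambda$-ring identity
  $\lambda^2\circ\lambda^d=\sum_{i=1}^d(-1)^{i-1}\lambda^{d-i}\lambda^{d+i}$
  then shows by induction that it is stable under all $\lambda^d$ with $d\pgq1$.

  A proof of $D^2=0$ must use the shape of $\phi-\psi$, because annihilators are not stable
  under $\lambda^2$ in general. For example, suppose that $-1$ is a square and let
  $u=\theta_1+\theta_2+\theta_3$ be a sum of three generic 2-fold Pfister forms. Then $u^2=0$,
  but $u\lambda^2(u)=\theta_1\theta_2\theta_3\neq0$.
\end{rem}

\subsection{Multiples of Albert forms}

We end with a case where the identity $D^2=0$ holds for all $r$. Recall that an Albert
form is a 6-dimensional form in $I^2$.

\begin{prop}\label{prop_albert}
  Let $r\pgq1$, let $\phi\in\Pf_r(K)$, and let $q$ be an Albert form. Then
  $\phi\pi_2^2(q)\in I^{r+4}(K)$ depends only on $\phi\otimes q$. In particular,
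  \[ a_{r+4}(\phi\otimes q)=e_r(\phi)\cup e_4(\pi_2^2(q))\in H^{r+4}(K,\mu_2) \]
  is well defined. For $r=1$ it is Rost's invariant $a_5$.
\end{prop}

\begin{proof}
  Let $z=\phi q=\psi q'$ be two such factorizations. Since $\pi_2^2=\lambda^2-2\lambda^1$,
  we must show that $D^2(z)=0$. We may assume that $K$ is 2-special and $z\neq0$. Apply
  theorem \ref{thm_slot}(i) to the anisotropic representative of $z$. The resulting form
  $U$ has dimension at most 6, and this dimension is even by \ref{P_ann}. Adding hyperbolic
  planes, we get $z=\phi U=\psi U$ with $\dim U=6$.

  Let $a$ be the discriminant of $U$. The Pfister forms $\phi\pfis{a}$ and $\psi\pfis{a}$ are
  congruent to $z$ modulo $I^{r+2}(K)$, so they lie in $I^{r+2}(K)$. By the Arason--Pfister
  Hauptsatz they are hyperbolic. We can therefore multiply one diagonal coefficient of $U$
  by $a$, and assume that $U$ is an Albert form. Then $U=\fdiag{c}(\theta_1-\theta_2)$ with
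  $\theta_1,\theta_2\in\Pf_2(K)$. Using (\ref{eq_lambda}), (\ref{eq_pfister}) and
  $\theta_2^2=4\theta_2$, we find
  \[ \lambda^2(U)=2\theta_1-\theta_1\theta_2+2\theta_2=(2-\theta_2)(\theta_1-\theta_2). \]
  This is a multiple of $U$, so $D^2(z)=(\phi-\psi)\lambda^2(U)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} A.~Chapman and I.~Levin. Invariant for sets of Pfister forms.
  arXiv:2404.00121, 2024.

\bibitem{EKM} R.~Elman, N.~Karpenko and A.~Merkurjev. \emph{The algebraic and geometric
  theory of quadratic forms}. Colloquium Publications 56, Amer. Math. Soc., 2008.

\bibitem{ELW} R.~Elman, T.~Y.~Lam and A.~Wadsworth. Pfister ideals in Witt rings.
  \emph{Math. Ann.} 245 (1979), 219--245.

\bibitem{Ful} W.~Fulton. \emph{Intersection theory}. Second edition, Springer, 1998.

\bibitem{Gar} S.~Garibaldi. \emph{Cohomological invariants: exceptional groups and spin
  groups}. With an appendix by D.~W.~Hoffmann. Mem. Amer. Math. Soc. 200, no.~937, 2009.

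\bibitem{GMS} S.~Garibaldi, A.~Merkurjev and J.-P.~Serre. \emph{Cohomological invariants in
  Galois cohomology}. University Lecture Series 28, Amer. Math. Soc., 2003.

\bibitem{GP} S.~Garibaldi and H.~P.~Petersson. Wild Pfister forms over Henselian fields,
  K-theory, and conic division algebras. \emph{J. Algebra} 327 (2011), 386--465.

\bibitem{G1} N.~Garrel. \emph{Invariants cohomologiques de groupes alg\'ebriques et
  d'alg\`ebres \`a involution}. Thesis, Universit\'e Paris 13, 2018. arXiv:2304.00082.

\bibitem{G2} N.~Garrel. Witt and cohomological invariants of Witt classes.
  \emph{Ann. K-Theory} 5 (2020), 213--248.

\bibitem{Goo} I.~J.~Good. Short proof of a conjecture by Dyson.
  \emph{J. Math. Phys.} 11 (1970), 1884.

\bibitem{Lam} T.~Y.~Lam. \emph{Introduction to quadratic forms over fields}.
  Graduate Studies in Mathematics 67, Amer. Math. Soc., 2005.

\bibitem{Mer} A.~Merkurjev. Steenrod operations and degree formulas.
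  \emph{J. reine angew. Math.} 565 (2003), 13--26.

\bibitem{Pfi} A.~Pfister. \emph{Quadratic forms with applications to algebraic geometry and
  topology}. London Math. Soc. Lecture Note Series 217, Cambridge University Press, 1995.

\bibitem{Ros} M.~Rost. On the Galois cohomology of $\mathrm{Spin}(14)$. Preprint, 1999.

\bibitem{Via} C.~Vial. Operations in Milnor K-theory.
  \emph{J. Pure Appl. Algebra} 213 (2009), 1325--1345.

\bibitem{WS} A.~Wadsworth and D.~Shapiro. On multiples of round and Pfister forms.
  \emph{Math. Z.} 157 (1977), 53--62.

\bibitem{Wit} T.~Wittich. Operations on Milnor--Witt K-theory. arXiv:2308.01008, 2023.

\end{thebibliography}

\end{document}
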